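\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title{Global bifurcation of homoclinic solutions without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C37, 34C23}
\keywords{Homoclinic orbits, global bifurcation, limit systems, loss of compactness}

\begin{document}

\begin{abstract}
We prove the Rabinowitz alternative for homoclinic solutions of Hamiltonian systems whose limit systems may have homoclinic solutions of their own. It is enough that no bounded connected set of these drifts to infinity. For smooth periodic limit systems this condition is also necessary, once a linear saddle is adjoined.
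\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global structure of the set of solutions of
\begin{equation}\label{sys}
Jx'(t)=\nabla H(t,x(t),\lambda),\qquad \lim_{|t|\to\infty}x(t)=0 .
\end{equation}
Here $x(t)\in\R^{2N}$, $J^T=J^{-1}=-J$, the parameter $\lambda$ ranges over an open interval $\Lambda$, and $\nabla H(t,0,\lambda)=0$. Secchi and Stuart \cite[Theorem 5.5]{SS} showed that the branch issuing from a transversal crossing of odd multiplicity obeys the alternative of Rabinowitz \cite{R}: it is unbounded in $\R\times H^1$, returns to the trivial solutions, or reaches $\partial\Lambda$. They assume that \eqref{sys} tends to periodic systems as $t\to\pm\infty$, and that \emph{neither limit system has a nontrivial homoclinic solution}. The second assumption makes the problem proper. It excludes the standard focusing nonlinearities.

Later work has relaxed the other hypotheses. Local bifurcation follows from a nonzero Maslov index \cite{Pe,Wa}. The closest global result is that of Longo, P\"otzsche and Skiba \cite{LPS}, who treat Carath\'eodory equations without periodicity and only require an Evans function to change sign. Without properness they conclude, as in the abstract theory of \cite{PR}, that the branch returns or is not compact. To get an unbounded branch they again need properness, which fails as soon as a limit system has a nontrivial homoclinic solution.

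We show that properness is not needed. A system is said to \emph{drift} if its homoclinic solutions contain a connected set which is bounded, stays away from $\partial\Lambda$, and is not relatively compact. Theorem \ref{compact} says that a system can drift only if one of its limit systems does. This gives our main result, Theorem \ref{main}: the alternative holds whenever no limit system drifts. No periodicity is required. Theorem \ref{criteria} excludes drift for periodic systems with infinitely many homoclinic orbits. In the plane, one transversal family on each stable branch is enough.

We then show that the condition is the right one. By Theorem \ref{converse}, \emph{every} smooth hyperbolic periodic system that drifts is, after adjoining a linear saddle, the limit of a system for which the alternative fails. The resulting equivalence is Corollary \ref{iff}. This converse uses one more degree of freedom, and in it the gradients converge at infinity but the Hessians need not. We do not know whether these two features can be avoided in general. Theorem \ref{planar} avoids both for even planar limit systems independent of $\lambda$. In particular, the theorem of \cite{SS} becomes false if its hypothesis on the limit systems is simply deleted.

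Our splitting lemma is the usual concentration-compactness decomposition \cite{Li,CES}; see \cite{KKP} for its use along branches of ground states. Conditions on the size of the components of the homoclinic set are familiar from the construction of multibump solutions \cite{Se,MR}. Here such a condition serves to trap a branch, by an induction on the $L^2$ norm.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm. The norms of $L^2$ and $L^\infty$ are $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and $H^1=H^1(\R,\R^{2N})$.
\item $P(\lambda,x)=\lambda$ and $d((\lambda,x),(\mu,y))=\max\{|\lambda-\mu|,\|x-y\|_\infty\}$.
\item A subset of $\Lambda\times H^1$ is \emph{confined} if it is bounded and its image under $P$ lies in a compact subinterval of $\Lambda$.
\item In a plane with coordinates $(u,v)$, Hamilton's equations are $u'=\partial_vH$, $v'=-\partial_uH$.
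\end{itemize}

\section{A review of dichotomies and connected sets}

A linear system has an \emph{exponential dichotomy} on a half-line if there are $K,\alpha>0$ and an invariant splitting $y=y_1+y_2$ of its solutions such that, for $s\le t$ in the half-line,
\[
|y_1(t)|\le Ke^{-\alpha(t-s)}|y(s)|,\qquad |y_2(s)|\le Ke^{-\alpha(t-s)}|y(t)|.
\]
We use the roughness theorem \cite[Lectures 4 and 5]{Co} in the following form.

\begin{proposition}\label{rough}
Let $A_\lambda$ be a bounded continuous function of $t$ with values in the symmetric matrices, depending continuously on $\lambda\in\Lambda$ in the uniform norm. Suppose that
\begin{equation}\label{lin}
Jy'=A_\lambda(t)y
\end{equation}
has exponential dichotomies on both half-lines for every $\lambda$. Then $K$ and $\alpha$ can be chosen uniformly on compact subsets of $\Lambda$. The spaces of values at $t=0$ of the solutions decaying at $+\infty$, respectively at $-\infty$, depend continuously on $\lambda$.
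\end{proposition}

Both spaces have dimension $N$, since the flow is symplectic. Choose continuous $2N\times N$ matrices $U^s(\lambda)$ and $U^u(\lambda)$ whose columns span them. The \emph{Evans function}
\[
E(\lambda)=\det\big(U^u(\lambda),U^s(\lambda)\big)
\]
vanishes exactly when \eqref{lin} has a nontrivial solution decaying at both ends. Its relation to the parity used in \cite{SS} is established in \cite{PS}.

We also need a consequence of the separation lemma of \cite{Wh}.

\begin{proposition}\label{why}
A compact component of a locally compact metric space is contained in a compact open subset. Such a subset is at positive distance from its complement.
\end{proposition}

\section{The setting and the limit systems}

We assume that $H(t,\xi,\lambda)$ has the following properties.
\begin{itemize}
\item[(A1)] $\nabla H$ is locally Lipschitz in $\xi$. It is bounded and uniformly continuous on $\R\times B$ for each compact $B\subset\R^{2N}\times\Lambda$.
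\item[(A2)] $\nabla H(t,\xi,\lambda)=A_\lambda(t)\xi+o(|\xi|)$ as $\xi\to0$, uniformly for $t\in\R$ and for $\lambda$ in compact subsets of $\Lambda$, with $A_\lambda(t)$ symmetric.
\item[(A3)] For each $\lambda\in\Lambda$, \eqref{lin} has exponential dichotomies on both half-lines.
\end{itemize}
By (A1) and (A2), $A_\lambda(t)$ is bounded and uniformly continuous in $(t,\lambda)$ for $\lambda$ in compact sets. Hence Proposition \ref{rough} applies.

Put $f=-J\nabla H$, so that the equation reads $x'=f(t,x,\lambda)$. A \emph{limit system} is a locally uniform limit $g$ of $f(\cdot+s_n,\cdot,\cdot)$ with $|s_n|\to\infty$. Let $\cL$ be the set of limit systems. By the Arzel\`a--Ascoli theorem, every such sequence $(s_n)$ has a subsequence that defines one. For $g\in\cL\cup\{f\}$, set
\[
S(g)=\{(\lambda,x)\in\Lambda\times H^1: x'=g(t,x,\lambda)\}.
\]

\begin{definition}
The system $g$ \textbf{drifts} if $S(g)$ contains a confined connected set that is not relatively compact.
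\end{definition}

We shall also use the truncations
\[
f_R=-JA_\lambda\xi+\chi_R(t)\,(f+JA_\lambda\xi),\qquad f_\infty=f,
\]
where $\chi_R:\R\to[0,1]$ is continuous, equals $1$ on $[-R,R]$ and vanishes for $|t|\ge R+1$.

\begin{lemma}\label{decay}
For each compact interval $I\subset\Lambda$ there are $\delta,\kappa>0$ with the following property. Let $\lambda\in I$ and let $x$ solve $x'=g(t,x,\lambda)$ on $[t_0-\rho,t_0+\rho]$, with $|x|\le\delta$ there. Suppose that $g\in\cL$, or that $g=f_R$ with $0<R\le\infty$ and $|t_0|\ge\rho$. Then
\[
|x(t_0)|\le 2e^{-\kappa\rho}\max_{|t-t_0|\le\rho}|x(t)|.
\]
\end{lemma}

The proof is in the Appendix. The lemma shows that homoclinic solutions decay exponentially, so they all belong to $H^1$.

\begin{lemma}\label{basic}
Let $I$ and $\delta$ be as above and let $g\in\cL\cup\{f\}$.
\begin{itemize}
\item[(i)] There is $m_0>0$, independent of $g$, such that $\|x\|_\infty>\delta$ and $\|x\|_2^2\ge m_0$ whenever $g\in\cL$, $(\lambda,x)\in S(g)$, $\lambda\in I$ and $x\ne0$.
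\item[(ii)] Let $M,R_0>0$. The set of $(\lambda,x)\in S(g)$ with $\lambda\in I$, $\|x\|_\infty\le M$ and $|x(t)|\le\delta$ for $|t|\ge R_0$ is compact.
\item[(iii)] $S(g)$ is locally compact, and $d$ induces on it the topology of $\R\times H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1) and (A2), $|g(t,\xi,\lambda)|\le L|\xi|$ for $\lambda\in I$ and bounded $\xi$, with $L$ independent of $g$.

(i) If $\|x\|_\infty\le\delta$, let $\rho\to\infty$ in Lemma \ref{decay} to get $x=0$. Otherwise $|x|$ needs time at least $1/(2L)$ to fall from $\delta$ to $\delta/2$. We may therefore take $m_0=\delta^2/(8L)$.

(ii) On this set $|x(t)|\le2\delta e^{-\kappa(|t|-R_0)}$ for $|t|\ge R_0$, and $|x'|\le L|x|$. Apply the Arzel\`a--Ascoli theorem and dominated convergence.

(iii) Every sufficiently small $d$-ball lies in a set of the kind considered in (ii), for a suitable $I$.
\end{proof}

\begin{lemma}\label{zero}
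Let $x_n\ne0$ be homoclinic solutions of $x'=f_{R_n}(t,x,\lambda_n)$, where $0<R_n\le\infty$. If $\lambda_n\to\lambda\in\Lambda$ and $\|x_n\|_\infty\to0$, then $E(\lambda)=0$.
\end{lemma}

\begin{proof}
For large $n$, Lemma \ref{decay} gives $|x_n(t)|\le2e^{-\kappa|t|}\|x_n\|_\infty$. So a subsequence of $x_n/\|x_n\|_\infty$ converges uniformly. By (A2), the limit is a nontrivial decaying solution of \eqref{lin}.
\end{proof}

\section{Compact components}

Fix a compact interval $I\subset\Lambda$ and $M>0$, and write
\[
S_m(g)=\{(\lambda,x)\in S(g):\lambda\in I,\ \|x\|_\infty\le M,\ \|x\|_2^2\le m\}.
\]
These sets are closed and confined. Every confined subset of $S(g)$ lies in one of them, for suitable $I$, $M$ and $m$. Thus $g$ drifts if and only if some set of this form has a noncompact component.

\begin{lemma}\label{split}
Every sequence $(\lambda_n,x_n)$ in $S_m(f)$ has a subsequence with the following properties. We have $\lambda_n\to\lambda$, and there are $k\ge0$ and points $s_n^0=0,s_n^1,\dots,s_n^k$ with $|s_n^i-s_n^j|\to\infty$ for $i\ne j$, such that
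\[
f(\cdot+s_n^j,\cdot,\cdot)\to g_j,\qquad x_n(\cdot+s_n^j)\to q_j
\]
locally uniformly. Moreover $(\lambda,q_j)\in S_m(g_j)$, $q_j\neq0$ for $j\ge1$, and
\begin{equation}\label{dec}
\sum_j\|q_j\|_2^2\le m,\qquad \Big\|x_n-\sum_jq_j(\cdot-s_n^j)\Big\|_\infty\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We pass to subsequences freely. Suppose that $s_n^0,\dots,s_n^j$ have been chosen and that the corresponding limits exist. Fatou's lemma gives the inequality in \eqref{dec}. If there are $t_n$ with $|x_n(t_n)|\ge\delta$ and $|t_n-s_n^i|\to\infty$ for all $i\le j$, put $s_n^{j+1}=t_n$. The new limit is a nontrivial solution of a limit system, so it contributes at least $m_0$ to the sum. Hence the process stops, and there is then $R_0$ such that
\begin{equation}\label{away}
|x_n(t)|\le\delta\quad\text{whenever }\min_j|t-s_n^j|\ge R_0 .
\end{equation}
By \eqref{away} and Lemma \ref{decay}, $x_n(t)\to0$ uniformly in $n$ as $\min_j|t-s_n^j|\to\infty$. Together with the local convergence, this gives the limit in \eqref{dec}.
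\end{proof}

The next lemma is the main step. Call an index $i$ \emph{heavy} if $g_i\in\cL$ and $q_i\ne0$; every $i\geq1$ is heavy. Let $\nu_j$ be the number of heavy indices different from $j$. By \eqref{dec}, $(\lambda,q_j)$ belongs to
\[
\Sigma_j=S_{m-\nu_jm_0}(g_j).
\]

\begin{lemma}\label{trap}
In the situation of Lemma \ref{split}, suppose that for each $j$ the component of $(\lambda,q_j)$ in $\Sigma_j$ is compact. Then, for all large $n$, the component of $(\lambda_n,x_n)$ in $S_m(f)$ is compact.
\end{lemma}

\begin{proof}
By Proposition \ref{why}, $(\lambda,q_j)$ lies in a compact open subset $\cK_j$ of $\Sigma_j$. If $j$ is heavy, Lemma \ref{basic}(i) allows us to remove the trivial solutions from $\cK_j$. Choose $r\in(0,\delta/2)$ smaller than the $d$-distance from $\cK_j$ to $\Sigma_j\setminus\cK_j$ for every $j$. Define continuous functions on $S_m(f)$ by
\[
\Delta_n(\mu,w)=\min\ \max\Big\{\max_j|\mu-\mu_j|,\ \Big\|w-\sum_jy_j(\cdot-s_n^j)\Big\|_\infty\Big\},
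\]
the minimum being over all choices of $(\mu_j,y_j)\in\cK_j$. By \eqref{dec}, $\Delta_n(\lambda_n,x_n)\to0$. The elements of the $\cK_j$ vanish uniformly at infinity. So there is $R_0$, independent of $n$, such that $w$ satisfies \eqref{away} whenever $\Delta_n(\mu,w)\le r$.

We claim that $\Delta_n$ omits the value $r$ when $n$ is large. Otherwise, along a subsequence, $\Delta_n(\mu^n,w_n)=r$ for some $(\mu^n,w_n)\in S_m(f)$. We may assume that $\mu^n\to\mu$, that the minimizing elements of the $\cK_j$ converge, and that $w_n(\cdot+s_n^j)\to z_j$ locally uniformly. Then $(\mu,z_j)\in S(g_j)$ is at distance at most $r$ from $\cK_j$. Since $w_n$ satisfies \eqref{away}, the relations \eqref{dec} hold for $w_n$ and the $z_j$.

For heavy $i$ we have $\|z_i\|_\infty\ge\delta-r>0$, and so $\|z_i\|_2^2\ge m_0$. The inequality in \eqref{dec} now shows that $(\mu,z_j)\in\Sigma_j$ for every $j$. By the choice of $r$, $(\mu,z_j)\in\cK_j$. The limit in \eqref{dec} then gives $\Delta_n(\mu^n,w_n)\to0$. This contradiction proves the claim.

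For a fixed large $n$, the component of $(\lambda_n,x_n)$ therefore lies in $\{\Delta_n<r\}$. On this set $|w|\le\delta$ outside a fixed compact interval. The component is closed, so it is compact by Lemma \ref{basic}(ii).
\end{proof}

\begin{theorem}\label{compact}
Assume (A1) to (A3). If no limit system drifts, then every confined connected subset of $S(f)$ is relatively compact.
\end{theorem}

\begin{proof}
Fix $I$ and $M$. We show by induction on $l\ge0$ that all components of $S_m(f)$ are compact when $m<lm_0$. For $l=0$ the set is empty.

Let $m<(l+1)m_0$, and suppose that a component of $S_m(f)$ contains a sequence with no convergent subsequence. Apply Lemma \ref{split}. We must have $k\ge1$, by \eqref{dec} and Lemma \ref{basic}(iii). Hence $\nu_0\ge1$, and the components of $\Sigma_0$ are compact by the induction hypothesis. For $j\ge1$, the components of $\Sigma_j$ are compact because $g_j$ does not drift. Lemma \ref{trap} shows that our component is compact, a contradiction.
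\end{proof}

Let $Z=\{(\lambda,x)\in S(f):x\ne0\}$. Given $\lambda_-<\lambda_+$ in $\Lambda$, put
\[
Y=Z\cup\big([\lambda_-,\lambda_+]\times\{0\}\big),
\]
and let $\cC$ be the component of $Y$ that contains this segment. For $C^1$ nonlinearities, results like the next one are in \cite{PR,LPS}. The Appendix contains a proof under our hypotheses.

\begin{proposition}\label{noncompact}
If $E(\lambda_-)E(\lambda_+)<0$, then $\cC$ is not compact.
\end{proposition}

\begin{theorem}\label{main}
Assume (A1) to (A3) and $E(\lambda_-)E(\lambda_+)<0$. If no limit system drifts, then at least one of the following holds.
\begin{itemize}
\item[(1)] $\cC$ is unbounded in $\R\times H^1$.
\item[(2)] The closure of $\cC$ contains a point $(\lambda,0)$ with $\lambda\in\Lambda\setminus[\lambda_-,\lambda_+]$ and $E(\lambda)=0$.
\item[(3)] The closure of $P\cC$ meets $\partial\Lambda$.
\end{itemize}
\end{theorem}

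\begin{proof}
If (1) and (3) fail, $\cC$ is confined, and its closure is compact by Theorem \ref{compact}. If (2) also fails, Lemma \ref{zero} shows that this closure lies in $Y$, so it equals $\cC$. This contradicts Proposition \ref{noncompact}.
\end{proof}

\noindent\textbf{Remarks.} (1) Theorem \ref{main} contains \cite[Theorem 5.5]{SS}. The standing hypotheses of that theorem and its condition (1) give (A1) to (A3). Its conditions (2) and (3) imply that the limit systems have only trivial homoclinic solutions, so they do not drift. Its condition (4) gives a transversal crossing of odd multiplicity at $\lambda_0$. There the parity is $-1$, and $E$ has an isolated zero with a change of sign \cite{PS}. For a small interval around $\lambda_0$, Lemma \ref{zero} shows that $\cC$ is the union of the segment and the branch considered in \cite{SS}.

(2) So far the Hamiltonian structure has only been used to make the matrix $(U^u,U^s)$ square.

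\section{Criteria for the absence of drift}

In this section $G(t,\xi,\lambda)$ satisfies (A1) to (A3) and is $T$-periodic in $t$, and $g=-J\nabla G$. The limit systems of $g$ are its translates, including $g$ itself. We first show that drift is always carried by a single localized pulse.

\begin{proposition}\label{pulse}
If $g$ drifts, there are a closed confined connected set $\Gamma\subset S(g)$, an unbounded function $\tau:\Gamma\to\R$ and constants $\delta,\kappa,K>0$ such that, for all $z=(\lambda,q)\in\Gamma$ and $t\in\R$,
\begin{equation}\label{loc}
|q(\tau(z))|\ge\delta,\qquad |q(t)|\le Ke^{-\kappa|t-\tau(z)|}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $I$ and $M$ for which some $S_m(g)$ has a noncompact component, and let $m_*$ be the infimum of such $m$. Take $m<m_*+m_0$ and a noncompact component $\Gamma$ of $S_m(g)$. By Lemma \ref{basic}(i), $\Gamma$ contains no trivial solution. Let $\tau(z)$ be a point at which $|q|$ is maximal, so that $|q(\tau(z))|>\delta$.

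We claim that, for some $R_0$, we have $|q(t)|\le\delta$ whenever $z\in\Gamma$ and $|t-\tau(z)|\ge R_0$. If not, take a sequence violating this with $R_0\to\infty$, and translate its terms by multiples of $T$ so that the maxima lie in $[0,T]$. Each term still belongs to a noncompact component of $S_m(g)$. In Lemma \ref{split} we get $q_0\ne0$ and $k\ge1$. All indices are heavy, so $\nu_j\ge1$ for every $j$. Since $m-m_0<m_*$ and the $g_j$ are translates of $g$, all components of the $\Sigma_j$ are compact. This contradicts Lemma \ref{trap}.

The claim and Lemma \ref{decay} give \eqref{loc}. If $\tau$ were bounded, $\Gamma$ would be compact by Lemma \ref{basic}(ii).
\end{proof}

By \eqref{loc}, translations by multiples of $2T$ bring all the elements of $\Gamma$ into a fixed compact set of nontrivial solutions.

Suppose from now on that $D_\xi^2G$ exists and is continuous. A homoclinic solution is \emph{transversal} if its variational equation has no nonzero bounded solution. Near such a solution, $S(g)$ is the graph of a continuous function of $\lambda$, by the implicit function theorem \cite{Pa}.

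When $N=1$, the local stable curve at $t=0$ has two halves, each mapped into itself by the flow over time $2T$. Accordingly, the nontrivial solutions decaying at $+\infty$ fall into two \emph{stable branches}. For $\lambda$ in a compact interval, parametrize a fundamental domain of each half proportionally to arc length, and extend by the flow. This gives a coordinate $s$ on each branch. It is injective for fixed $\lambda$, and it increases by $1$ when a solution is translated to the right by $2T$. On the nontrivial part of $S(g)$, the branch is locally constant and $s$ is continuous. By the preceding observation on translates,
\begin{equation}\label{stau}
s-\tau/(2T)\ \text{ is bounded on }\Gamma .
\end{equation}

\begin{theorem}\label{criteria}
The system $g$ does not drift in any of the following cases.
\begin{itemize}
\item[(a)] $g$ is independent of $\lambda$, and its set of homoclinic solutions is totally disconnected, for instance countable.
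\item[(b)] All its nontrivial homoclinic solutions are transversal.
\item[(c)] $N=1$, and each stable branch contains a family $(q_\lambda)_{\lambda\in\Lambda}$ of transversal homoclinic solutions that is continuous in $H^1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Every connected subset of $S(g)$ lies in a line $\Lambda\times\{q\}$.

In the other two cases, suppose that $g$ drifts and take $\Gamma$ from Proposition \ref{pulse}.

(b) The component of $S(g)$ containing $\Gamma$ is a connected one-dimensional manifold on which $P$ is locally injective. It is therefore a graph over an interval. By compactness modulo translations, there is $\eta>0$ such that each $(\lambda,q)\in\Gamma$ continues over $(\lambda-\eta,\lambda+\eta)$. So the interval contains the closure of $P\Gamma$, and $\Gamma$ is compact. This is impossible, since $\tau$ is unbounded.

(c) The set $\Gamma$ lies on one branch. By \eqref{stau}, the continuous function $s(\lambda,q)-s(\lambda,q_\lambda)$ is unbounded on $\Gamma$, so it takes an integer value. Hence $\Gamma$ meets a translate of the arc $\{(\lambda,q_\lambda):\lambda\in I\}$, where $I\supset P\Gamma$ is a compact interval. This translate is compact, and by transversality it is open in $S(g)\cap P^{-1}(I)$. It therefore contains $\Gamma$, which is again impossible.
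\end{proof}

\section{Necessity of the condition}

In this section $G$ is of class $C^\infty$ and $T$-periodic in $t$, and $\nabla G(t,0,\lambda)=0$. We assume that its linearization at $0$ has no characteristic multiplier on the unit circle for $\lambda\in\Lambda$. Autonomous Hamiltonians are allowed. For $\gamma>0$, put
\[
G^\gamma(t,\xi,u,v,\lambda)=G(t,\xi,\lambda)-\gamma uv .
\]
The homoclinic solutions of $G^\gamma$ are those of $G$, with $u=v=0$.

\begin{theorem}\label{converse}
Suppose that $G$ drifts. Then there are $\gamma>0$ and a smooth Hamiltonian $H$ on $\R\times\R^{2N+2}\times\Lambda$, satisfying (A1) to (A3), with the following properties.
\begin{itemize}
\item[(i)] $\nabla H-\nabla G^\gamma\to0$ uniformly as $|t|\to\infty$.
\item[(ii)] $E$ has exactly one zero $\mu_0$, and changes sign there.
\item[(iii)] The component of $(\mu_0,0)$ in $Z\cup\{(\mu_0,0)\}$ is a confined curve.
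\end{itemize}
Consequently (1), (2) and (3) of Theorem \ref{main} all fail.
\end{theorem}

\begin{proof}
We approximate the drifting set by a path and modify $G$ in thin tubes so that the path consists of exact solutions. The new variable $u$ records the position along the path. Below, $C$ denotes constants independent of $j$.

Take $\Gamma$ from Proposition \ref{pulse}, and a compact interval $I\subset\Lambda$ whose interior contains the closure of $P\Gamma$. Decreasing $\delta$ if necessary, we may assume that Lemma \ref{basic}(i) holds for $G$ on $I$. Put $\gamma=\kappa/8$.

\emph{Step 1: a chain going to infinity.} Give each $z\in\Gamma$ the open $d$-ball in $\Gamma$ of radius $\min\{\delta/4,e^{-\kappa|\tau(z)|}\}$. For each integer $n$, the set $\{n\le\tau<n+1\}$ is relatively compact. Cover it by finitely many of these balls with centres in it. By \eqref{loc}, if two balls meet, the values of $\tau$ at their centres differ by at most $C$. The intersection graph of the cover is thus locally finite. It is infinite, and it is connected because $\Gamma$ is. By K\"onig's lemma it contains an infinite simple path.

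The centres $z_j=(\lambda_j,q_j)$, $j\ge2$, of this path satisfy, with $\tau_j=\tau(z_j)$,
\[
|\tau_j|\to\infty,\qquad|\tau_{j+1}-\tau_j|\le C,\qquad d(z_j,z_{j+1})\le Ce^{-\kappa|\tau_j|}.
\]
So $\tau_j\to+\infty$ or $\tau_j\to-\infty$. We may assume the former. Indeed, time reversal replaces $G(t,\cdot)$ by $-G(-t,\cdot)$, and the resulting change of sign of $uv$ is undone by $(u,v)\mapsto(v,-u)$. Discarding finitely many terms, we assume that all $\tau_j$ are large.

Let $y_j$ be the product of $q_j$ and a smooth cut-off which equals $1$ on $[\tau_j/2,2\tau_j]$, is supported in $[\tau_j/2-1,2\tau_j+1]$, and has derivative at most $2$ in modulus. Then $\|y_j-q_j\|_{C^1}\le Ce^{-\kappa\tau_j/2}$. Put $y_0=y_1=0$. Choose $\mu_j$, $j\ge0$, in the interior of $I$ so that $\mu_j\ne\mu_{j+1}$, and so that $|\mu_j-\lambda_j|\le e^{-\kappa\tau_j}$ for $j\ge2$. Choose open intervals $\Lambda_j\subset I$ containing $\mu_j$ and $\mu_{j+1}$, of length at most $Ce^{-\kappa\tau_j}$ for $j\ge2$.

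Let $\theta_j:\R\to[0,1]$ be smooth, equal to $0$ near $\mu_j$ and to $1$ near $\mu_{j+1}$. Define
\[
p_j(t,\lambda)=(1-\theta_j(\lambda))y_j(t)+\theta_j(\lambda)y_{j+1}(t),\qquad
r_j=J\partial_tp_j-\nabla G(t,p_j,\lambda).
\]
Both functions vanish for $t$ outside a compact interval $W_j\subset(1,\infty)$. We can take $\min W_j\to\infty$, and $\max W_j\le2\tau_j+C$ for $j\ge2$. For $j\ge2$ and $\lambda\in\Lambda_j$, the estimates above give $|r_j|\le Ce^{-\kappa\tau_j/2}=Ce^{-4\gamma\tau_j}$. Enlarging $C$ to include $j=0,1$, we obtain
\begin{equation}\label{res}
|r_j(t,\lambda)|\le Ce^{-2\gamma t}\qquad(j\ge0,\ t\in W_j,\ \lambda\in\Lambda_j).
\end{equation}

\emph{Step 2: making $p_j$ an isolated solution.} Set
\[
D_j(t,\xi,\lambda)=G(t,\xi-p_j,\lambda)+\langle J\partial_tp_j,\xi\rangle-G(t,\xi,\lambda),
\]
so that $\nabla D_j(t,p_j,\lambda)=r_j$. Let $\beta$ be a smooth cut-off on $\R^{2N}$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Let $\omega_j$ be a smooth cut-off supported in $\Lambda_j$ and equal to $1$ near the segment between $\mu_j$ and $\mu_{j+1}$. For $\rho_j\in(0,\delta)$, to be chosen later, put
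\[
Q_j(t,\xi,\lambda)=\omega_j(\lambda)\,\beta\Big(\frac{\xi-p_j}{\rho_j}\Big)\big[D_j(t,\xi,\lambda)-D_j(t,p_j,\lambda)\big].
\]
Then $Q_0=0$, and $Q_j=0$ for $t\notin W_j$. By Taylor's formula,
\begin{equation}\label{Q}
|Q_j|\le C\rho_j,\qquad|\nabla Q_j|\le C(|r_j|+\rho_j).
\end{equation}
If $\omega_j(\lambda)=1$ and $\|x-p_j(\cdot,\lambda)\|_\infty<\rho_j/2$, then $x$ solves the system of $G+Q_j$ if and only if $x-p_j$ solves that of $G$. By Lemma \ref{basic}(i), $p_j(\cdot,\lambda)$ is the only homoclinic solution of $G+Q_j$ in this tube.

\emph{Step 3: the Hamiltonian.} Choose $0=c_0<c_1<\dots$ with $c_j\to1$. Choose pairwise disjoint open intervals $N_j\ni c_j$, $j\geq1$, with closures in $(0,1)$, and put $N_0=\emptyset$. Let $\phi$ be a smooth even function on $(-1,1)$ which equals $\mu_0$ near $0$, equals $\mu_j$ on $N_j$, and lies between $\mu_j$ and $\mu_{j+1}$ on $[c_j,c_{j+1}]$. Let $(\psi_j)_{j\ge0}$ be a smooth partition of unity on $(-1,1)$ by even functions, such that the support of $\psi_j$ is a compact subset of
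\[
\{\sigma:|\sigma|\in N_j\cup[c_j,c_{j+1}]\cup N_{j+1}\}.
\]
Choose a smooth even function $w$ on $\R$, positive on $(-1,1)$ and zero elsewhere, such that $w\phi$ extends smoothly by zero. A series of bump functions with rapidly decreasing coefficients will do. Set
\[
V(u,\lambda)=\int_0^u\sigma w(\sigma)(\lambda-\phi(\sigma))\,d\sigma .
\]

Let $\alpha\ge0$ be smooth, supported in $[-1,0]$, with integral $1$. Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $[-2,0]$ and to $1$ outside $[-3,1]$. Put $e(t)=\exp(-\gamma\int_0^t\eta)$. We define
\[
H=G-\gamma\eta(t)uv+\frac\pi4\alpha(t+1)(u^2+v^2)-\alpha(t)V(u,\lambda)+Q,
\]
where
\[
Q=\sum_{j\ge1}\psi_j\big(u/e(t)\big)\,Q_j(t,\xi,\lambda).
\]
The sum is locally finite in $t$, so $H$ is smooth. At most two of its terms are nonzero at any point.

Choose $\rho_j$ so small that $\rho_j(1+\|\psi_j'\|_\infty/e(t))\le e^{-2\gamma t}$ on $W_j$. By \eqref{res} and \eqref{Q}, the gradient of $Q$ with respect to $(\xi,u,v)$ is bounded by $Ce^{-2\gamma t}$. On the support of $Q$ we have $e^{-\gamma t}\le C|u|$, so this gradient is also bounded by $Cu^2$. Properties (A1) to (A3) and (i) follow.

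\emph{Step 4: the solutions.} For $t\le0$ the $(u,v)$ equations decouple. Their solutions decaying at $-\infty$ are those with $u(-2)=0$. On $[-2,-1]$ the flow is a rotation by $\pi/2$, and on $[-1,0]$ it adds $\partial_uV$ to $v$. With $\sigma=u(0)$, decay at $-\infty$ is therefore equivalent to
\begin{equation}\label{match}
v(0)=\sigma w(\sigma)(\lambda-\phi(\sigma)).
\end{equation}
For $t\ge0$ we have $u=\sigma e(t)$ and $v'=\gamma\eta v-\partial_uQ$. On the whole line, the component $x$ solves the system of $G+\sum_j\psi_j(\sigma)Q_j$.

The linearization at $0$ splits into that of $G$ and a planar system. At $t=0$ the latter has stable line $v=0$ and unstable line $v=w(0)(\lambda-\mu_0)u$. Hence $E(\lambda)$ is $\lambda-\mu_0$ times a nonvanishing continuous function, which proves (ii).

For $|\sigma|\in[c_j,c_{j+1}]$, let $\zeta_\sigma$ be the point of $\Lambda\times H^1$ given as follows: $\lambda=\phi(\sigma)$, $x=p_j(\cdot,\lambda)$, the pair $(u,v)$ equals $(\sigma e(t),0)$ for $t\ge0$, and it solves the decoupled equations for $t\le0$. Since $p_{j-1}=p_j=y_j$ for $\lambda$ near $\mu_j$, the curve $\sigma\mapsto\zeta_\sigma$ is well defined and continuous on $(-1,1)$. It is confined, and $\zeta_0=(\mu_0,0)$.

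On a small $d$-neighbourhood of $\zeta_\sigma$, the function $Q$ coincides with $Q_j$, and in particular does not depend on $u$. Indeed, if $|\sigma|$ lies in no $N_i$, then $\psi_j=1$ near $\sigma$. If $|\sigma|\in N_i$, then $\phi(\sigma)=\mu_i$. In that case $Q_{i-1}=Q_i$ for $\lambda$ near $\mu_i$ and $\xi$ near $y_i(t)$, while $\psi_{i-1}+\psi_i=1$ near $\sigma$. It follows from Step 2 and \eqref{match} that $\zeta_\sigma$ is a homoclinic solution.

Conversely, consider a homoclinic solution close to $\zeta_\sigma$, with $u(0)=\sigma'$. By Step 2, $x=p_j(\cdot,\lambda)$. Also $v'=\gamma\eta v$ for $t\ge0$, which forces $v(0)=0$. By \eqref{match}, either $\lambda=\phi(\sigma')$ or $\sigma'=0$. In the first case the solution is $\zeta_{\sigma'}$. In the second it is trivial, since $p_0=0$. So the curve is open in $Z\cup\{(\mu_0,0)\}$.

Finally, $|p_j(\tau_j,\lambda)|\ge\delta/2$ for large $j$, and $\tau_j\to\infty$. Thus $\zeta_\sigma$ has no accumulation point as $|\sigma|\to1$, and the curve is closed. It is therefore the whole component, which proves (iii).
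\end{proof}

If $\nabla H-\nabla G^\gamma\to0$ at both ends, the limit systems of $H$ are the translates of $G^\gamma$. Theorems \ref{main} and \ref{converse} thus give the following equivalence.

\begin{corollary}\label{iff}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $G$ does not drift.
\item[(b)] Let $\gamma>0$, and let $H$ be any Hamiltonian satisfying (A1) to (A3) such that $\nabla H-\nabla G^\gamma\to0$ as $|t|\to\infty$, locally uniformly in the other variables. Then one of (1), (2), (3) holds whenever $E(\lambda_-)E(\lambda_+)<0$.
\end{itemize}
\end{corollary}

In the plane there is a converse within the class considered in \cite{SS}.

\begin{theorem}\label{planar}
Let $N=1$ and $\Lambda=\R$, and let $G$ be even in $\xi$ and independent of $\lambda$. If $G$ drifts, there is a smooth planar Hamiltonian $H$, equal to $G$ for $t\ge1$, with the following properties. It satisfies all the hypotheses of \cite[Theorem 5.5]{SS} except condition (2) on the limit at $+\infty$. Its bifurcating branch is bounded and does not return to the trivial solutions.
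\end{theorem}

\begin{proof}
By \eqref{stau}, $s(\Gamma)$ contains a half-line. Translating by multiples of $2T$, we see that each $s\in\R$ is the coordinate of a homoclinic solution $q_s$ on one fixed branch. It satisfies \eqref{loc} with $\tau=2Ts+O(1)$. The other branch consists of the $-q_s$.

The curve $p(s)=q_s(0)$ is continuous and avoids $0$. It tends to $0$ along the local stable curve as $s\to-\infty$, and along the local unstable curve as $s\to+\infty$. Both curves are $C^1$, so a continuous polar angle $\vartheta(s)$ of $p(s)$ has finite limits at both ends.

Let $\alpha$ be as above. Let $\eta_-:\R\to[0,1]$ be smooth, equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$. Let $\varphi$ be smooth and nondecreasing, with $\varphi(t)=0$ for $t\le0$ and $\varphi(t)=t$ for $t\ge1$. With $\xi=(u,v)$, set
\begin{equation}\label{rot}
H=\tfrac12\eta_-(t)(v^2-u^2)+\tfrac12\lambda\alpha(t)(u^2+v^2)+\varphi'(t)G(\varphi(t),\xi).
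\end{equation}
The solutions decaying at $-\infty$ fill, at $t=0$, the line with polar angle $\pi/4-\lambda$. The nontrivial solutions decaying at $+\infty$ equal $\pm q_s\circ\varphi$ for $t\ge0$. So $Z$ is the union of the curves
\[
\lambda=\pi/4-\vartheta(s)+k\pi,\qquad x=\pm q_s\circ\varphi\ \text{ on }[0,\infty),\qquad s\in\R,
\]
where $k\in\mathbb Z$. Each of them is bounded. Each is open in $Z$, because $s$ is continuous on $Z$ and the sign is locally constant. As $s\to+\infty$ they have no accumulation point. As $s\to-\infty$ they tend to $(\lambda_0+k\pi,0)$, where $\lambda_0=\pi/4-\vartheta(-\infty)$. The branch issuing from $(\lambda_0,0)$ therefore consists of this point and the two curves with $k=0$.

The standing hypotheses and condition (1) of \cite{SS} are clear. Condition (3) holds because the limit at $-\infty$ is linear. At $\lambda_0$ the kernel is spanned by a single function $y$, and $\int\langle\partial_\lambda A_\lambda y,y\rangle=\int\alpha|y|^2>0$. This is condition (4).
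\end{proof}

\section{Examples}

We first consider the focusing equation
\begin{equation}\label{ex}
u''+(\lambda+a(t))u+b(t)u^3=0 .
\end{equation}
Here $a$ and $b$ are continuous, $a\ge0$, $a\not\equiv0$, and both $a(t)$ and $b(t)-(1+\varepsilon\cos t)$ tend to $0$ as $|t|\to\infty$. The lowest eigenvalue $\lambda_0$ of $-d^2/dt^2-a$ is negative and simple, and $E$ changes sign there. Fix any $\lambda_1<\lambda_0<\lambda_2<0$ and put $\Lambda=(\lambda_1,\lambda_2)$. Then (A1) to (A3) hold, and the limit systems are the translates of
\[
u''+\lambda u+(1+\varepsilon\cos t)u^3=0 .
\]

For $\varepsilon=0$ this equation has the solution $\bar u_\lambda(t)=\sqrt{2|\lambda|}\,\operatorname{sech}(\sqrt{|\lambda|}\,t)$. Its Melnikov function is a nonzero multiple of
\[
s\mapsto\sin s\int_{\R}\bar u_\lambda(t)^4\cos t\,dt .
\]
The integral is positive, since the Fourier transform of $\operatorname{sech}^4$ is a convolution of positive functions. So $s=0$ is a simple zero. By Melnikov's theorem \cite{Pa}, there is $\varepsilon_0>0$ such that, for $0<|\varepsilon|<\varepsilon_0$, a transversal homoclinic solution exists near $\bar u_\lambda$ and depends continuously on $\lambda\in[\lambda_1,\lambda_2]$. This family and its negative lie on the two stable branches.

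By Theorem \ref{criteria}(c) there is no drift. Theorem \ref{main} therefore applies to the branch of \eqref{ex} issuing from $\lambda_0$. The limit system has infinitely many homoclinic orbits for every $\lambda\in\Lambda$, so the properness required in \cite{SS,LPS} fails throughout $\Lambda$.

For an explicit failure of the alternative, take $G=\frac12v^2-\frac12u^2+\frac14u^4$ in \eqref{rot}. The branch issuing from $\lambda_0=\pi/2$ is given by
\[
\lambda=\frac\pi4-\arctan(\tanh s),\qquad u(t)=\pm\sqrt2\,\operatorname{sech}(t-s)\quad(t\ge1),\qquad s\in\R .
\]
It is bounded in $\R\times H^1$. As $\lambda$ decreases to $0$, its pulse escapes to $+\infty$.

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{decay}.}
Take dichotomy constants $K,\alpha$ valid for all $\lambda\in I$, and choose $\ell$ with $2Ke^{-\alpha\ell}\le1/4$. If $\Delta=[t_0-\ell,t_0+\ell]$ lies in a half-line, every solution of \eqref{lin} satisfies $|y(t_0)|\le\frac14\max_\Delta|y|$. If $g\in\cL$ is obtained along $(s_n)$, we may assume that $A_\lambda(\cdot+s_n)$ converges locally uniformly. By continuous dependence, the limiting linear system satisfies the same inequality for every $t_0$.

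In each case $g=B(t)\xi+h$, where $y'=B(t)y$ satisfies this inequality and $|B|\le L$. Given $\varepsilon>0$, (A2) provides $\delta$, independent of $g$ and of $\lambda\in I$, such that $|h|\le\varepsilon|\xi|$ for $|\xi|\le\delta$. Let $x$ be a solution with $|x|\le\delta$ on $\Delta$, and let $y$ be the linear solution with $y(t_0)=x(t_0)$. For small $\varepsilon$,
\[
\max_\Delta|x-y|\le\varepsilon\ell e^{L\ell}\max_\Delta|x|\le\max_\Delta|x| .
\]
Hence $|x(t_0)|\le\frac12\max_\Delta|x|$. Iterating $\lfloor\rho/\ell\rfloor$ times gives the lemma, with $\kappa=(\log2)/\ell$. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{noncompact}.}
We reduce to the degree argument of \cite{R} in finite dimensions. By Lemma \ref{zero}, the points $(\lambda_\pm,0)$ are not in $\overline Z$. So $Y$ is open in the closed subset $\overline Z\cup Y$ of $S(f)$, and is locally compact. Suppose that $\cC$ is compact, and let $\cK\supset\cC$ be a compact open subset of $Y$.

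Choose $\eta>0$ so that $E\ne0$ on $[\lambda_--\eta,\lambda_-]\cup[\lambda_+,\lambda_++\eta]\subset\Lambda$. Let $I\subset\Lambda$ be a compact interval with $P\cK$ in its interior. Take $r\in(0,\delta/2)$ so small that the closed $r$-neighbourhood of $\cK$ in $(\R\times L^\infty,d)$ lies over $I$, meets $Y$ only in $\cK$, and contains no point $(\lambda,0)$ with $\lambda\notin[\lambda_--\eta,\lambda_++\eta]$.

For large $R$, no nontrivial homoclinic solution of $f_R$ is at distance exactly $r$ from $\cK$. To see this, suppose that there are such solutions for $R_n\to\infty$. They are uniformly bounded, and bounded by $\delta$ outside a fixed interval. By Lemma \ref{decay}, a subsequence converges in $d$ to a point of $S(f)$ at distance $r$ from $\cK$. This point is not in $Y$, so it is $(\lambda,0)$ with $E(\lambda)\ne0$. That contradicts Lemma \ref{zero}. Fix such an $R$.

For $y=(y^u,y^s)\in\R^N\times\R^N$, let $x[\lambda,y]$ solve the system $f_R$ separately on $t<0$ and on $t\ge0$, with the following data. For $t\le-R-1$ it agrees with the solution of \eqref{lin} whose value at $0$ is $U^u(\lambda)y^u$. For $t\ge R+1$ it agrees with the one whose value at $0$ is $U^s(\lambda)y^s$. This defines a continuous map into $L^\infty$ on an open neighbourhood $\mathcal D$ of $\Lambda\times\{0\}$, namely wherever both pieces extend up to $t=0$. The zeros of
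\[
\Phi(\lambda,y)=x[\lambda,y](0^-)-x[\lambda,y](0^+)
\]
correspond to the homoclinic solutions of $f_R$. By (A2), locally uniformly in $\lambda$,
\begin{equation}\label{exp}
\Phi(\lambda,y)=U^u(\lambda)y^u-U^s(\lambda)y^s+o(|y|).
\end{equation}

Let $\cU$ be the set of $(\lambda,y)\in\mathcal D$ for which $(\lambda,x[\lambda,y])$ is at distance less than $r$ from $\cK$. It is open and bounded. Its closure lies in $\mathcal D$, because the corresponding solutions are uniformly bounded. It contains $[\lambda_-,\lambda_+]\times\{0\}$, and $\Phi$ has no zero with $y\ne0$ on $\partial\cU$. So the Brouwer degree $\deg(\Phi(\lambda,\cdot),\cU_\lambda,0)$ on the slices $\cU_\lambda$ is constant for $\lambda\in[\lambda_-,\lambda_+]$.

By \eqref{exp} and the choice of $\eta$, for small $\rho$ there is no zero in $\overline\cU$ with $\lambda\ge\lambda_+$ and $0<|y|\le\rho$. The degree on $\cU_\lambda\cap\{|y|>\rho\}$ is therefore constant for $\lambda\ge\lambda_+$. It is zero, since the slices are eventually empty. By \eqref{exp}, the degree on $\cU_{\lambda_+}$ equals $(-1)^N\operatorname{sgn}E(\lambda_+)$. In the same way, the degree on $\cU_{\lambda_-}$ equals $(-1)^N\operatorname{sgn}E(\lambda_-)$. This contradicts $E(\lambda_-)E(\lambda_+)<0$. \qed

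\end{document}
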